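\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathbb K}
\newcommand\g{\mathfrak g}
\newcommand\Zq{\mathcal Z_q}
\newcommand\QM{\operatorname{QM}}
\newcommand\SL{\operatorname{SL}}
\newcommand\CT{\operatorname{CT}}
\newcommand\ord{\operatorname{ord}}
\newcommand\supp{\operatorname{supp}}
\newcommand\rk{\operatorname{rk}}

\title{Quasimodularity of Witten $q$-zeta values and toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

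\begin{document}

\begin{abstract}
Milas attached a $q$-analogue of the Witten zeta function to a simple Lie algebra and conjectured that its values at positive even integers are quasimodular forms. We prove this for every simple Lie algebra, with an explicit level dividing $60$. We also prove that the values are quasimodular for the full modular group if and only if the Lie algebra is of type $A$. Both results hold for arbitrary toric arrangements, where type $A$ is replaced by unimodularity. Finally, we show that the sum over a single chamber of a unimodular arrangement is a multiple $q$-zeta value. This applies to type $A$ with unequal exponents and to Feynman sums over all directed graphs.
\end{abstract}

\maketitle

\section{Introduction}

The Witten zeta function of a complex simple Lie algebra $\g$ is the sum of $(\dim V)^{-k}$ over its irreducible representations. Its even values compute volumes of moduli spaces of flat connections on surfaces \cite{Wi} and are rational multiples of powers of $\pi$. Szenes \cite{Sz1} and Brion--Vergne \cite{BV2} evaluated such sums for all rational hyperplane arrangements. This paper concerns the series obtained when dimensions are replaced by quantum dimensions.

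\subsection{Witten $q$-zeta values}
Let $\Delta_+$ be the set of positive roots of $\g$. For a weight $\lambda$ put $n_\alpha=\langle\lambda,\alpha^\vee\rangle$. Given integers $k_\alpha\geq1$ and $s_\alpha\geq0$, define
\[
\zeta_{\g,q}(\mathbf k;\mathbf s)=\sum_{\lambda\text{ strictly dominant}}\ \prod_{\alpha\in\Delta_+}
\frac{n_\alpha^{s_\alpha}\,q^{k_\alpha n_\alpha/2}}{(1-q^{n_\alpha})^{k_\alpha}}.
\]
Write $\zeta_{\g,q}(k;s)$ when the exponents do not depend on $\alpha$, and put $\zeta_{\g,q}(k)=\zeta_{\g,q}(k;0)$.

Series of this kind were introduced by Milas \cite{Mi} in his study of characters of vertex algebras. They also occur in physics. For simply laced $\g$, consider the theory of class $\mathcal S$ attached to a curve of genus $g$ with $s$ full punctures. By \cite{GRRY}, its unflavoured Schur index is $\zeta_{\g,q}(2g-2+s;s)$, up to a constant and powers of $q$ and of the Dedekind eta function.

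Since $\zeta_{\mathfrak{sl}_2,q}(2)=(1-E_2)/24$, one expects Eisenstein series to take the place of powers of $\pi$. I state the conjecture without fixing the group, since the group will be part of the answer.

\begin{conjecture}[Milas \cite{Mi}]\label{conj}
For every $k\geq1$, the series $\zeta_{\g,q}(2k)$ is a quasimodular form of mixed weight.
\end{conjecture}

The case of $\mathfrak{sl}_2$ is classical, and the corresponding Schur indices are studied in \cite{BSR,PP}. Results and evidence for $\mathfrak{sl}_3$ can be found in \cite{Mi,BSR}. To my knowledge, there is no earlier proof for general rank, even in type $A$.

Theorem \ref{main} proves the conjecture for every $\g$, for the group $\Gamma_1(N)$ with an explicit $N$ dividing $60$. It also decides the stronger statement $\zeta_{\g,q}(2k)\in\Q[E_2,E_4,E_6]$. That statement is true for all $k$ in type $A$, and false for all $k$ in every other type, including $D$ and $E$.

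The proof is a reduction to rank one. The summand is a rational function on a torus. After a generic shift, its sum over the lattice depends only on its polar parts at finitely many torsion points. I replace it by a function with the same polar parts whose sum factors into Kronecker functions. The identity of the torus contributes in level one, and the other torsion points are responsible for the higher level.

Localization at the vertices of a toric arrangement is the method of \cite{Sz1,Sz2,BV2} for Witten and Verlinde sums. Products of Kronecker functions were used for elliptic arrangements by Levin and Varchenko \cite{LV}.

\subsection{Graph sums and multiple $q$-zeta values}
Related sums arise in counting covers of an elliptic curve, where the lattice consists of the integer flows on a graph. Goujard and M\"oller \cite{GM} proved quasimodularity for such graph sums, with even polynomial weights and summed over all orientations. A single orientation corresponds to a single chamber of the arrangement, and its contribution is usually not quasimodular. Mozgovoy \cite{Mo} recently showed that the particular graph sums needed for Hilbert schemes of projective surfaces lie in the algebra $\Zq$ of multiple $q$-zeta values. His argument uses the strong restrictions that the dimension of the surface puts on the graphs.

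Theorem \ref{chamber} proves membership in $\Zq$, with a weight bound, for every chamber of every unimodular arrangement. It covers all directed graphs. It also covers the series $\zeta_{\mathfrak{sl}_n,q}(2\mathbf k;\mathbf s)$ with arbitrary $\mathbf k$ and $\mathbf s$. For numerical sums over rational cones, compare Terasoma \cite{Te}.

Section 2 introduces lattice $q$-series and states the quasimodularity theorems. Section 3 recalls the Kronecker function. Quasimodularity is proved in Section 4. Section 5 treats the level and specializes to root systems. Section 6, which does not use Sections 3--5, deals with a single chamber.

\section{Lattice $q$-series}

Put $q=e^{2\pi i\tau}$. For a congruence subgroup $\Gamma$, let $\QM(\Gamma)$ be the algebra of quasimodular forms over $\C$. It is graded by weight, and it is the polynomial ring in $E_2$ over the ring of modular forms for $\Gamma$ \cite{KZ}. Let $\QM_{\leq w}(\Gamma)$ be the sum of the components of weight at most $w$. I omit $\Gamma$ when it is $\SL_2(\Z)$.

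Let $N_\g$ be the least common multiple of the coefficients of the highest root of the dual root system:
\[
\begin{array}{c|ccccc}
\g&A_n&B_n,\ C_n,\ D_n&E_6,\ G_2&E_7,\ F_4&E_8\\ \hline
N_\g&1&2&6&12&60
\end{array}
\]
The Weyl group $W$ permutes the pairs $\pm\alpha$, so it acts on the tuples $\mathbf k$ and $\mathbf s$.

\begin{theorem}\label{main}
Let $\g$ be a complex simple Lie algebra.
\begin{enumerate}
\item[(i)] For all $k_\alpha\geq1$ and $s_\alpha\geq0$,
\[
\sum_{\sigma\in W}\zeta_{\g,q}(2\sigma\mathbf k;2\sigma\mathbf s)\in\QM_{\leq w}(\Gamma_1(N_\g)),
\qquad w=2\sum_{\alpha\in\Delta_+}(k_\alpha+s_\alpha).
\]
In particular, $\zeta_{\g,q}(2k)\in\QM_{\leq2k|\Delta_+|}(\Gamma_1(N_\g))$.
\item[(ii)] For each $k\geq1$, one has $\zeta_{\g,q}(2k)\in\Q[E_2,E_4,E_6]$ if and only if $\g$ is of type $A$.
\end{enumerate}
\end{theorem}

The induction in the proof leaves the class of root systems, so I work in the following generality.

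Let $\Lambda$ be a lattice of rank $r$ with dual $M$. Let $A$ be a finite family of nonzero elements of $M$ spanning $M_\Q$. A \emph{basis} is a subfamily $B\subset A$ that is a basis of $M_\Q$. Put $G_B=M/\Z B$. The family $A$ is \emph{unimodular} if $G_B=0$ for every basis. A point $\lambda\in\Lambda$ is \emph{regular} if $\alpha(\lambda)\neq0$ for all $\alpha\in A$.

Let $T=\operatorname{Hom}(M,\C^*)$, with characters $y^m$ for $m\in M$. For $t\in T$ put
\[
A_t=\{\alpha\in A:t^\alpha=1\}.
\]
Call $t$ a \emph{vertex} if $A_t$ spans $M_\Q$. The set of vertices is the union of the finite groups $T_B=\operatorname{Hom}(G_B,\C^*)$. Let $N$ be the least common multiple of the orders of the vertices. Thus $N$ kills every $G_B$, and $N=1$ exactly when $A$ is unimodular.

For $I\subset A$ put
\[
R_I=\C[M]\big[(1-y^\alpha)^{-1}:\alpha\in I\big],\qquad R=R_A.
\]
I use two notions for a function $F\in R$.

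$\bullet$ At a vertex $t$, expand $F(te^u)$, with $u\in\Lambda_\C$, as a series of homogeneous rational functions of $u$. The \emph{pole order} $\ord_tF$ is the least $j\geq0$ such that all terms have degree at least $-j$.

$\bullet$ For $\lambda\in\Lambda$, let $F(q^\lambda y)$ be the result of substituting $y^m\mapsto q^{m(\lambda)}y^m$. Expand it in $R((q))$. Call $F$ \emph{decaying} if there is $c>0$ such that its $q$-adic valuation is at least $c\|\lambda\|$ for all $\lambda$. Here $\|\cdot\|$ is any fixed norm.

The basic example is built from
\[
\varphi(y)=\frac{y}{(1-y)^2}=\varphi(y^{-1}).
\]
If all $k_\alpha\geq1$, then $\prod_\alpha\varphi(y^\alpha)^{k_\alpha}$ is decaying, because the valuation is $\sum_\alpha k_\alpha|\alpha(\lambda)|$.

For a decaying $F$ and a polynomial $P$ on $\Lambda_\C$, define
\[
S(P,F)=\sum_{\lambda\text{ regular}}P(\lambda)F(q^\lambda)\in\C[[q]].
\]

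\begin{theorem}\label{general}
Let $F$ be decaying and $\deg P\leq d$. Suppose that $\ord_1F\leq w_1$, and that $w_2\geq0$ satisfies $\ord_tF\leq w_2$ at all vertices $t\neq1$. Then
\[
S(P,F)\in\QM_{\leq w_1+d}+\QM_{\leq w_2+d}(\Gamma(N)).
\]
In particular, $S(P,F)$ lies in $\QM_{\leq\max(w_1,w_2)+d}(\Gamma_1(N))$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $k\geq1$ and $F=\prod_{\alpha\in A}\varphi(y^\alpha)^k$. Then $S(1,F)\in\QM$ if and only if $A$ is unimodular.
\end{theorem}

\section{The Kronecker function}

The rank one sum is
\begin{align}
\Phi(u,v;\tau)&=\sum_{n\in\Z}\frac{e^{nv}}{1-q^ne^u}\notag\\
&=\frac1{1-e^u}+\frac{e^v}{1-e^v}+\sum_{n,j\geq1}\big(e^{nv+ju}-e^{-nv-ju}\big)q^{nj}.\label{phi}
\end{align}
The first series converges for $|q|<|e^v|<1$, and the second gives the continuation near $u=v=0$. The following facts are classical. They can be found in \cite[\S3]{Za}, where $-\Phi$ is denoted $F_\tau$.

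\begin{theorem}[Kronecker]\label{kron}
The function $\Phi$ extends meromorphically to $\C^2\times\mathbb H$. Its only poles are simple poles along $u\in2\pi i(\Z\tau+\Z)$ and $v\in2\pi i(\Z\tau+\Z)$. For $m,n\in\Z$,
\[
\Phi(u,v+2\pi i(m\tau+n);\tau)=e^{-mu}\Phi(u,v;\tau).
\]
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $j=c\tau+d$,
\[
\Phi(u/j,v/j;\gamma\tau)=j\,e^{cuv/(2\pi ij)}\,\Phi(u,v;\tau).
\]
\end{theorem}

For $\theta,\eta\in\frac1N\Z$ define
\[
K_{\theta,\eta}(u,v)=e^{\theta u}\,\Phi\big(u,v+2\pi i(\theta\tau+\eta);\tau\big).
\]
By Theorem \ref{kron} it depends only on $\theta$ and $\eta$ modulo $\Z$. For $0\leq\theta<1$ it is the continuation of
\begin{equation}\label{twisted}
\sum_{n\in\Z}e^{2\pi i\eta n}e^{nv}\,\frac{q^{n\theta}e^{\theta u}}{1-q^ne^u}.
\end{equation}
Its expansion at $u=v=0$ therefore involves only nonnegative powers of $q^{1/N}$.

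\begin{lemma}\label{products}
Let $G\subset(\frac1N\Z/\Z)^r$ be a subgroup and let $\chi$ be a character of $G$. In the Laurent expansion of
\[
\sum_{\theta,\eta\in G}\chi(\theta)\prod_{l=1}^rK_{\theta_l,\eta_l}(u_l,v_l),
\]
the coefficient of $\prod_lu_l^{a_l}v_l^{b_l}$ is quasimodular of weight $\sum_l(a_l+b_l+1)$ for $\Gamma(N)$. If $\chi=1$, it is quasimodular for $\SL_2(\Z)$.
\end{lemma}

\begin{proof}
Put $(\theta',\eta')=(\theta,\eta)\gamma$. Then $\theta+c(\theta'\tau+\eta')=j\theta'$, so Theorem \ref{kron} gives
\[
K_{\theta,\eta}(u/j,v/j;\gamma\tau)=j\,e^{cuv/(2\pi ij)}K_{\theta',\eta'}(u,v;\tau).
\]
Recall that $E_2(\gamma\tau)=j^2E_2(\tau)+12cj/(2\pi i)$. Hence $\widehat K_{\theta,\eta}=e^{-E_2uv/12}K_{\theta,\eta}$ satisfies the same law without the exponential factor.

The coefficients of $u^av^b$ in the functions $\widehat K_{\theta,\eta}$ are holomorphic on $\mathbb H$ and bounded at $i\infty$. The weight $a+b+1$ action of $\SL_2(\Z)$ permutes them through its action on $(\theta,\eta)$. So they are modular forms for $\Gamma(N)$. This proves the first assertion. The second follows because $G\times G$ is stable under $\SL_2(\Z)$.
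\end{proof}

\section{Quasimodularity}

\subsection{Polar parts}
Let $R'$ be the sum of the subspaces $R_I$ over all $I\subset A$ that do not span $M_\Q$. I first describe $R/R'$.

Fix a basis $B$. Represent each class in $G_B$ by the unique element
\[
\theta=\sum_{\alpha\in B}\theta_\alpha\alpha\in M,\qquad0\leq\theta_\alpha<1.
\]
This embeds $G_B$ in $(\frac1N\Z/\Z)^B$. For $\alpha\in B$, let $\partial_\alpha$ be the derivation of $R$ that multiplies $y^m$ by the $\alpha$-coordinate of $m$ in the basis $B$. For $t\in T_B$ and $\mathbf k\in\Z_{\geq1}^B$, put
\[
f_{B,\mathbf k,t}=\frac1{|G_B|}\sum_{\theta\in G_B}t^{-\theta}
\prod_{\alpha\in B}\frac{(-1)^{k_\alpha}\partial_\alpha^{k_\alpha-1}}{(k_\alpha-1)!}
\left(\frac{y^\theta}{\prod_{\alpha\in B}(1-y^\alpha)}\right).
\]

\begin{lemma}\label{polar}
Every $F\in R$ is congruent modulo $R'$ to a linear combination of functions $f_{B,\mathbf k,t}$ with $\sum_\alpha k_\alpha\leq\ord_tF$.
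\end{lemma}

\begin{proof}
Consider the $\C[M]$-module $Q=R/R'$. At any point $t$, the modules $R$ and $R_{A_t}$ have the same localization. Hence $Q_t=0$ unless $t$ is a vertex. There are finitely many vertices, so $Q=\bigoplus_tQ_t$, and every element of $Q_t$ is killed by a power of the maximal ideal of $t$. We may therefore compute $Q_t$ after completion. In the coordinate $y=te^u$,
\[
Q_t=\C[[u]]\big[\alpha(u)^{-1}:\alpha\in A_t\big]\Big/\sum_{I}\C[[u]]\big[\alpha(u)^{-1}:\alpha\in I\big],
\]
where $I$ runs over the non-spanning subfamilies of $A_t$.

The class of $F$ in $Q_t$ is the sum of finitely many of its homogeneous components. A component of degree $-j$ is congruent to a combination of fractions
\begin{equation}\label{fractions}
\prod_{\alpha\in B}\alpha(u)^{-k_\alpha},\qquad B\subset A_t\text{ a basis},\quad k_\alpha\geq1,\quad\sum_\alpha k_\alpha=j.
\end{equation}
This is the usual partial fraction decomposition \cite{BV1}, which goes as follows. While the forms in the denominator span, write the numerator as a polynomial in them and cancel. This leaves fractions with constant numerator. If the forms in such a denominator satisfy a minimal relation $\alpha_0=\sum c_\alpha\alpha$, multiply repeatedly by $1=\sum c_\alpha\alpha/\alpha_0$ until one of the $\alpha$ disappears from each term, and continue.

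It remains to find the class of $f_{B,\mathbf k,t}$ in each $Q_{t'}$. If $t'\notin T_B$, its poles through $t'$ do not span, so the class is zero. If $t'\in T_B$ and $y=t'e^u$, then
\[
\frac{y^\theta}{\prod_{\alpha\in B}(1-y^\alpha)}
=(t')^\theta\prod_{\alpha\in B}\left(-\frac1{\alpha(u)}+\text{a power series in }\alpha(u)\right).
\]
After differentiation, only the product of all the polar terms survives in $Q_{t'}$. By orthogonality of characters, the class of $f_{B,\mathbf k,t}$ is \eqref{fractions} for $t'=t$ and zero for $t'\neq t$. The lemma follows.
\end{proof}

\subsection{The sum over the whole lattice}
Choose $\kappa\in\Lambda$ regular, and let $s$ be a formal variable. For every $F\in R$ and every $\lambda\in\Lambda$, the value $F(q^\lambda e^{s\kappa})$ is defined in the field
\[
\K=\C((s))((q^{1/N})).
\]
Let $\CT_s$ denote the coefficient of $s^0$. For decaying $F$ put
\[
\Theta(P,F)=\sum_{\lambda\in\Lambda}P(\lambda)\,\CT_sF(q^\lambda e^{s\kappa}).
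\]

\begin{proposition}\label{whole}
Under the assumptions of Theorem \ref{general},
\[
\Theta(P,F)\in\QM_{\leq w_1+d}+\QM_{\leq w_2+d}(\Gamma(N)).
\]
\end{proposition}

\begin{proof}
The functions in Lemma \ref{polar} need not decay. I will sum them by a variant of Brion's formalism of summable series \cite{Br}.

Put $\Lambda'=\frac1N\Lambda$ and consider formal series $g=\sum_{\lambda\in\Lambda'}g_\lambda z^\lambda$ with $g_\lambda\in\K$. Those with $g_\lambda\to0$ in the $q$-adic topology form a ring $\mathcal C$. It is a domain, since the coefficient of the lowest power of $q$ is a Laurent polynomial in $z$ over $\C((s))$.

Call $g$ \emph{summable} if $Dg\in\mathcal C$ for some nonzero $D\in\K[\Lambda']$. Its \emph{sum} is $(Dg)/D\in\operatorname{Frac}\mathcal C$. The sum does not depend on $D$ and is linear in $g$. For $f\in R$ put
\[
g(f)=\sum_{\lambda\in\Lambda}f(q^\lambda e^{s\kappa})z^\lambda.
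\]
Since $F$ is decaying, $g(F)\in\mathcal C$.

First let $f=y^m\prod_{\alpha\in I}(1-y^\alpha)^{-k_\alpha}$, where $I$ does not span. Choose $0\neq\nu\in\Lambda$ annihilated by $I$. Then $(1-q^{m(\nu)}z^\nu)g(f)=0$. Hence $g(f)$ is summable with sum zero for every $f\in R'$.

Next let $f=f_{B,\mathbf k,t}$. The coordinates $n_\alpha=\alpha(\lambda)$, for $\alpha\in B$, identify $\Z^B$ with a lattice between $\Lambda$ and $\Lambda'$. Write $z^\lambda=\prod z_\alpha^{n_\alpha}$. The indicator function of $\Lambda$ in $\Z^B$ is
\[
\frac1{|G_B|}\sum_{\eta\in G_B}\prod_{\alpha\in B}e^{2\pi i\eta_\alpha n_\alpha}.
\]
After inserting it, $g(f)$ becomes a sum of products of series in the separate variables $z_\alpha$. These are $u$-derivatives of \eqref{twisted}, with $e^v=z_\alpha$ and $u=\alpha(\kappa)s$. Each lies in $\mathcal C$, except when $\theta_\alpha=0$ and $k_\alpha=1$. In that case it differs from an element of $\mathcal C$ by the geometric series $\sum_{n\geq1}(e^{2\pi i\eta_\alpha}z_\alpha)^n$, and the sum of this series is the corresponding rational term of \eqref{phi}. So $g(f)$ is summable, and its only denominators are of the form $1-e^{2\pi i\eta_\alpha}z_\alpha$.

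Lemma \ref{polar} now gives an identity in $\operatorname{Frac}\mathcal C$. Clear these denominators and apply the homomorphism $\mathcal C\to\K[[\xi]]$ given by $z^\lambda\mapsto e^{\xi(\lambda)}$, where $\xi$ is a variable in $M_\C$. For each basis write $\xi=\sum_{\alpha\in B}\xi_\alpha\alpha$. We find that
\begin{equation}\label{gen}
\sum_{\lambda\in\Lambda}F(q^\lambda e^{s\kappa})\,e^{\xi(\lambda)}
\end{equation}
is a $\C$-linear combination of the series
\begin{equation}\label{model}
\sum_{\theta,\eta\in G_B}t^{-\theta}\prod_{\alpha\in B}
\big(\partial_u^{k_\alpha-1}K_{\theta_\alpha,\eta_\alpha}\big)\big(\alpha(\kappa)s,\xi_\alpha\big),
\qquad\sum_\alpha k_\alpha\leq\ord_tF.
\end{equation}

Take the coefficient of $s^0$ and the component of degree $j$ in $\xi$. In \eqref{model} all exponents are bounded below, so this gives a finite sum of Laurent monomials in the $\xi_\alpha$. By Lemma \ref{products}, their coefficients are quasimodular of weight $\sum k_\alpha+j$ for $\Gamma(N)$, and for $\SL_2(\Z)$ if $t=1$.

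In \eqref{gen} the same operation gives $\Theta(\xi^j/j!,F)$, which is a polynomial in $\xi$. Apply any $\C$-linear projection $\C(\xi)\to\C[\xi]$ to the identity. This fixes the polynomial side, and shows that its coefficients lie in $\QM_{\leq w_1+j}+\QM_{\leq w_2+j}(\Gamma(N))$. The powers $\xi(\lambda)^j$ with $j\leq d$ span the polynomials of degree at most $d$, so the proposition is proved.
\end{proof}

\subsection{Removing the walls}

\begin{proof}[Proof of Theorem \ref{general}]
Use induction on $r$. For $r=0$ the sum is a constant.

A \emph{flat} is an intersection $H$ of some of the hyperplanes $\ker\alpha\subset\Lambda_\Q$; the whole space is included. It carries the lattice $\Lambda_H=\Lambda\cap H$, the subtorus $T_H=\Lambda_H\otimes\C^*$ of $T$, and the family of nonzero restrictions of elements of $A$. The elements of $A$ that vanish on $H$ span its annihilator, so every vertex of $T_H$ is a vertex of $T$. Define
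\[
F_H(y)=\CT_sF(ye^{s\kappa}),\qquad y\in T_H.
\]

This function belongs to the ring $R$ of the restricted family. It is decaying, because its $q$-expansion at $\lambda\in\Lambda_H$ is obtained from that of $F$ coefficient by coefficient. Moreover, if $f(u)$ is a homogeneous rational function, then $\CT_sf(u+s\kappa)$, for $u\in H_\C$, is homogeneous of the same degree or zero. Hence $\ord_tF_H\leq\ord_tF$ at every vertex $t$ of $T_H$.

Each $\lambda\in\Lambda$ is regular in exactly one flat. Writing $S_H$ for the regular sum on $H$, we get
\[
\Theta(P,F)=S(P,F)+\sum_{H\neq\Lambda_\Q}S_H(P|_H,F_H).
\]
Proposition \ref{whole} and the induction hypothesis prove the first assertion.

Finally, $S(P,F)$ is invariant under $\tau\mapsto\tau+1$. Its expression in terms of powers of $E_2$ and homogeneous modular forms for $\Gamma(N)$ is unique, so each of these forms is invariant too. This translation and $\Gamma(N)$ generate $\Gamma_1(N)$.
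\end{proof}

\section{The level}

\subsection{The non-unimodular case}
The vertices $t\neq1$ may contribute in much lower weight than the identity does. I first isolate their leading contribution, and then compare its growth at two cusps.

\begin{proof}[Proof of Theorem \ref{sharp}]
If $A$ is unimodular, apply Theorem \ref{general}. Suppose that $A$ is not unimodular and that $S(1,F)\in\QM$.

Let $w$ be the maximum of $\ord_tF=2k|A_t|$ over the vertices $t\neq1$, and let $V$ be the set of those that attain it. For $t\in V$, the leading term of $F(te^u)$ is
\[
c_t\prod_{\alpha\in A_t}\alpha(u)^{-2k},\qquad c_t=\prod_{\alpha\notin A_t}\varphi(t^\alpha)^k.
\]
The function $\varphi$ is negative on the unit circle away from $1$, and $|A_t|$ is constant on $V$. So the $c_t$ are nonzero real numbers of the same sign.

For each $t\in V$ choose a basis $B\subset A_t$. This time represent the classes of $G_B$ by elements $\theta\in M$ with $|\theta_\alpha|\leq\frac12$. Put
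\[
b_t(y)=\frac1{|G_B|}\sum_\theta t^{-\theta}y^\theta,\qquad
F_t=b_t\prod_{\alpha\in A_t}\varphi(y^\alpha)^k,\qquad
F^*=\sum_{t\in V}c_tF_t.
\]
The valuation of $F_t(q^\lambda y)$ is at least $\frac12\sum_{\alpha\in B}|\alpha(\lambda)|$, so $F_t$ is decaying. On $T_B$, the function $b_t$ is the indicator function of $t$. The product in $F_t$ has pole order $w$ only at points of $T_B$. Hence $F_t$ has pole order less than $w$ at every vertex other than $t$, while $c_tF_t$ and $F$ have the same leading term at $t$.

Thus $F-F^*$ has pole order less than $w$ at every vertex other than $1$. Put $f=S(1,F^*)$. Theorem \ref{general} for $F-F^*$, together with our assumption, gives $f\in\QM+\QM_{\leq w-1}(\Gamma(N))$. The same theorem for $F^*$ shows that $f$ has weight at most $w$. By the grading,
\begin{equation}\label{topweight}
f\in\QM_{\leq w}+\QM_{\leq w-1}(\Gamma(N)).
\end{equation}

For $n\geq1$ put $\omega_n=e^{2\pi i/n}$ and
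\[
L_n=\lim_{\varepsilon\to0^+}\varepsilon^wf(\omega_ne^{-\varepsilon}).
\]
A quasimodular form of weight $j$ is $O(\varepsilon^{-j})$ along this path. The transformation laws also give $E_j(\omega_ne^{-\varepsilon})\sim(2\pi i/n\varepsilon)^j$ for $j=2,4,6$. So \eqref{topweight} implies
\begin{equation}\label{cusps}
L_n=n^{-w}L_1.
\end{equation}

Now compute $L_n$ from the defining sum. There is a constant $C$ such that, whenever $|y|=e^{-a}$ with $a\neq0$,
\[
|\varphi(y)|\leq\frac1{4\sinh^2(a/2)}\leq C\,\frac{e^{-|a|/2}}{a^2}.
\]
For $|q|=e^{-\varepsilon}$ and regular $\lambda$, it follows that $\varepsilon^w|F_t(q^\lambda)|$ is bounded by a constant times $\prod_{\alpha\in A_t}\alpha(\lambda)^{-2k}$. This bound is summable, because $A_t$ contains a basis. Dominated convergence gives
\[
L_n=\sum_{t\in V}c_t\sum_{\substack{\lambda\text{ regular}\\ \omega_n^\lambda=t}}\ \prod_{\alpha\in A_t}\alpha(\lambda)^{-2k}.
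\]
Since $1\notin V$, we have $L_1=0$. For $n=N$, the condition $\omega_N^\lambda=t$ defines a coset of $N\Lambda$, and such a coset contains regular points. Every inner sum is then positive, so $L_N\neq0$. This contradicts \eqref{cusps}.
\end{proof}

\subsection{Root systems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ be the weight lattice, $M$ the coroot lattice and $A$ the set of positive coroots. Every regular weight is uniquely $\sigma\lambda$ with $\sigma\in W$ and $\lambda$ strictly dominant. The function $n^{2s}\varphi(q^n)^k$ is even in $n$. Therefore
\[
\sum_{\sigma\in W}\zeta_{\g,q}(2\sigma\mathbf k;2\sigma\mathbf s)
=S\Big(\prod_{\alpha\in\Delta_+}(\alpha^\vee)^{2s_\alpha},\ \prod_{\alpha\in\Delta_+}\varphi(y^{\alpha^\vee})^{k_\alpha}\Big).
\]

Write the highest root of the dual root system as $\sum_im_i\alpha_i^\vee$. A vertex of $T$ has the form $e^{2\pi ix}$, where $x\in\Lambda_{\mathbb R}$ lies on $r$ independent affine hyperplanes $\langle x,\alpha^\vee\rangle\in\Z$. Under the affine Weyl group, such a point is conjugate to a vertex of the fundamental alcove. These vertices are $0$ and $\varpi_i/m_i$, where the $\varpi_i$ are the fundamental weights. Their images in $T$ are vertices of orders $1$ and $m_i$. Hence $N=N_\g$, which equals $1$ exactly in type $A$.

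Part (i) now follows from Theorem \ref{general}, and part (ii) from Theorem \ref{sharp}. For (ii), note that an element of $\C[E_2,E_4,E_6]$ with rational $q$-expansion lies in $\Q[E_2,E_4,E_6]$.
\end{proof}

\begin{remark}
If $k$ and $s$ are both odd, the summand of $\zeta_{\g,q}(k;s)$ is still $W$-invariant. Apply Theorem \ref{general} in the variable $q^{1/2}$ to the family $\{2\alpha^\vee\}$ and the function $\prod_\alpha\big(y^{\alpha^\vee}/(1-y^{2\alpha^\vee})\big)^k$. This shows that $\zeta_{\g,q}(k;s)$ is quasimodular for $\Gamma_1(2N_\g)$ in the variable $\tau/2$. So all the series $\zeta_{\g,q}(2g-2+s;s)$ with $2g-2+s>0$ are quasimodular.
\end{remark}

\section{Sums over a single chamber}

Put $x(n)=q^n/(1-q^n)$. A \emph{word} $\mathbf w$ is a nonempty sequence of pairs $(a_1,b_1),\dots,(a_l,b_l)$ of nonnegative integers. Its weight is $\sum_i(a_i+\max(b_i,1))$. For $n\geq1$ put
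\[
H_{\mathbf w}(n)=\sum_{n=n_1>n_2>\dots>n_l>0}\ \prod_{i=1}^ln_i^{a_i}x(n_i)^{b_i}.
\]
Let $\Zq^{\leq w}$ be the $\Q$-span of $1$ and of the series $\sum_{n\geq1}H_{\mathbf w}(n)$, where $b_1\geq1$ and $\mathbf w$ has weight at most $w$. Merging the summation indices shows that $\Zq^{\leq w}\Zq^{\leq w'}\subset\Zq^{\leq w+w'}$. The union $\Zq$ is the algebra of multiple $q$-zeta values of Bachmann and K\"uhn \cite{BK}, also called the algebra of bi-brackets.

In this section $A$ is unimodular. After changing signs, any chamber has the form
\[
C=\{\lambda\in\Lambda:\alpha(\lambda)>0\text{ for all }\alpha\in A\}.
\]
For $b\in\Z_{\geq0}^A$ write $x^b=\prod_\alpha x(\alpha(\lambda))^{b_\alpha}$. For $I\subset A$ write $x^I=\prod_{\alpha\in I}x(\alpha(\lambda))$.

Call $I\subset A$ \emph{bounding} if the only $\lambda\in\Lambda_{\mathbb R}$ that is nonnegative on $A$ and zero on $I$ is $\lambda=0$. In that case, bounding the values $\alpha(\lambda)$ for $\alpha\in I$ leaves finitely many lattice points in the closed chamber. For a polynomial $P$ with rational coefficients, put
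\[
w(P,b)=\deg P+\sum_\alpha b_\alpha+r-\rk(\supp b).
\]

\begin{theorem}\label{chamber}
If $A$ is unimodular and $\supp b$ is bounding, then
\[
\sum_{\lambda\in C}P(\lambda)\,x^b\in\Zq^{\leq w(P,b)}.
\]
\end{theorem}

I prove this together with a statement about slices. Let $\mathcal N_w$ be the $\Q$-span of the functions $n\mapsto cH_{\mathbf w}(n)$, where $c\in\Zq^{\leq j}$ and $\mathbf w$ has weight at most $w-j$.

\begin{proposition}\label{slices}
Let $\beta\in A$ and suppose that $\supp b\cup\{\beta\}$ is bounding. Then the function
\[
n\longmapsto\sum_{\lambda\in C,\ \beta(\lambda)=n}P(\lambda)\,x^b\qquad(n\geq1)
\]
lies in $\mathcal N_{w(P,b)}$. If $b_\beta\geq1$, only words with $b_1\geq1$ are needed.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{chamber} and Proposition \ref{slices}]
We may assume $C\neq\emptyset$. The theorem is trivial for $r=0$. For $r>0$ it follows from the proposition in rank $r$, by choosing $\beta\in\supp b$ and summing over $n$. So it is enough to prove the proposition, assuming both statements in smaller rank.

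I use two consequences of unimodularity. First, a minimal linear relation in $A$ can be scaled to have coefficients $\pm1$, because each of its members is an integer combination of the others. Second, the restriction of $A$ to a flat is unimodular. Indeed, a basis of the restriction extends to a basis of $A$ by adding forms that vanish on the flat.

\emph{Step 1: reduction to the case where $\supp b\cup\{\beta\}$ is independent.}
Order $A$ so that $\beta$ is the largest element. Let $D\subset\supp b\cup\{\beta\}$ be a minimal dependent subfamily, with relation $\sum_{D_+}\alpha=\sum_{D_-}\alpha$. Both $D_+$ and $D_-$ are nonempty, since $C\neq\emptyset$. From $q^n=x(n)/(1+x(n))$ we get
\[
x^{D_+}\prod_{\alpha\in D_-}\big(1+x(\alpha(\lambda))\big)=x^{D_-}\prod_{\alpha\in D_+}\big(1+x(\alpha(\lambda))\big).
\]
Cancelling $x^D$ gives a multiplicative form of the Orlik--Terao relation \cite{OT}:
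\begin{equation}\label{circuit}
\sum_{\emptyset\neq J\subset D_-}x^{D\setminus J}=\sum_{\emptyset\neq J\subset D_+}x^{D\setminus J}.
\end{equation}

Let $\alpha_0$ be the largest element of $D$. The monomial $x^b$ is divisible by $x^{D\setminus\{\alpha_0\}}$. Replace this factor by the other terms of \eqref{circuit}. The monomial that corresponds to $J$ has the following properties.

$\bullet$ Its degree is smaller by $|J|-1$. Its support contains $(\supp b\cup D)\setminus J$, so the rank of the support drops by at most $|J|-1$. Hence $w(P,b)$ does not increase.

$\bullet$ Its support contains $D_+$ or $D_-$. A point of the closed chamber that vanishes on one of these vanishes on all of $D$. Hence the bounding condition is preserved.

$\bullet$ The exponent $b_\beta$ does not decrease, since $\alpha_0=\beta$ whenever $\beta\in D$.

Each replacement either lowers the degree or moves one factor to a larger element of $A$. So the process terminates.

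\emph{Step 2: a difference equation.}
Extend $\supp b\cup\{\beta\}$ to a basis $B\sqcup\{\beta\}$. Let $\nu\in\Lambda$ satisfy $\beta(\nu)=1$ and $\alpha(\nu)=0$ for $\alpha\in B$. By unimodularity, $\alpha(\nu)\in\{0,\pm1\}$ for every $\alpha\in A$. Put
\[
A^\pm=\{\alpha\in A\setminus\{\beta\}:\alpha(\nu)=\pm1\}.
\]
After expanding $P$ in this basis, we may assume that the summand is $n^ax(n)^{b_\beta}f(\lambda)$. Here $n=\beta(\lambda)$, and $f=P'x^{b'}$ depends only on the coordinates in $B$. In particular $f(\lambda+\nu)=f(\lambda)$. With $w'=w(P',b')$ we have
\begin{equation}\label{weights}
a+\max(b_\beta,1)+w'-1\leq w(P,b).
\end{equation}

Let $J$ be a subset of $A^+$ or of $A^-$, and let $n\geq0$. Define $S_J(n)$ as the sum of $f(\lambda)$ over the lattice points with
\[
\beta(\lambda)=n,\qquad\alpha(\lambda)=0\ \ (\alpha\in J),\qquad\alpha(\lambda)>0\ \ (\alpha\notin J\cup\{\beta\}).
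\]
These sums converge by the bounding condition. The function in the proposition is $n^ax(n)^{b_\beta}S_\emptyset(n)$.

For $n\geq1$, consider the lattice points with $\beta(\lambda)=n$ that are nonnegative on $A^-$ and positive on the rest of $A\setminus\{\beta\}$. Translation by $-\nu$ maps them bijectively to the lattice points with $\beta(\lambda)=n-1$ that are nonnegative on $A^+$ and positive on the rest of $A\setminus\{\beta\}$. Since $f$ is invariant,
\[
\sum_{J\subset A^-}S_J(n)=\sum_{J\subset A^+}S_J(n-1).
\]
Telescoping gives
\begin{equation}\label{telescope}
S_\emptyset(n)=\sum_{J\subset A^+}S_J(0)
+\sum_{\emptyset\neq J\subset A^+}\ \sum_{0<m<n}S_J(m)
-\sum_{\emptyset\neq J\subset A^-}\ \sum_{0<m\leq n}S_J(m).
\end{equation}

Every $S_J$ on the right is zero or comes from a chamber of a proper flat, and it inherits the bounding condition. The flat is cut out by $J\cup\{\beta\}$ in the first sum and by $J$ in the others. It does not contain $\nu$, whereas $\supp b'$ annihilates $\nu$. So the corank of $\supp b'$ drops by at least one on restriction to the flat. By induction, $S_J(0)\in\Zq^{\leq w'-1}$, and $S_J\in\mathcal N_{w'-1}$ for $J\neq\emptyset$.

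Now multiply \eqref{telescope} by $n^ax(n)^{b_\beta}$. The constants $S_J(0)$ give the one-letter word $(a,b_\beta)$. A sum over $0<m<n$ puts this letter in front of a word. A term with $m=n$ adds it to the first letter of a word. In each case the result lies in $\mathcal N_{w(P,b)}$ by \eqref{weights}, and it has $b_1\geq b_\beta$. This proves the proposition.
\end{proof}

The positive coroots of $\mathfrak{sl}_n$ are unimodular, and $\varphi(q^m)=x(m)+x(m)^2$. This gives the first application.

\begin{corollary}
For all $n\geq2$, $k_\alpha\geq1$ and $s_\alpha\geq0$, the series $\zeta_{\mathfrak{sl}_n,q}(2\mathbf k;\mathbf s)$ is a multiple $q$-zeta value of weight at most $\sum_\alpha(2k_\alpha+s_\alpha)$.
\end{corollary}

For the second, recall that a flow on a directed graph is an assignment of numbers $n_e$ to the edges such that inflow equals outflow at each vertex.

\begin{corollary}
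Let the edges of a finite directed graph carry integers $b_e\geq0$, and suppose that every directed cycle contains an edge with $b_e\geq1$. Let $h$ be the first Betti number of the subgraph formed by the edges with $b_e=0$. Then, for every rational polynomial $P$,
\[
\sum_{\text{integer flows with all }n_e>0}P(n)\prod_e\left(\frac{q^{n_e}}{1-q^{n_e}}\right)^{b_e}
\]
is a multiple $q$-zeta value of weight at most $\deg P+\sum_eb_e+h$.
\end{corollary}

\begin{proof}
We may assume that a positive flow exists. Let $\Lambda$ be the lattice of integer flows and $A$ the family of edge coordinates. The bases are the complements of maximal spanning forests, and arbitrary integers on such a complement extend uniquely to an integer flow. So $A$ is unimodular. A nonzero nonnegative flow is positive along some directed cycle, so $\supp b$ is bounding. Its corank is $h$, and Theorem \ref{chamber} applies.
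\end{proof}

\end{document}
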